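# The gate cost of gradients in hybrid quantum-classical algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient-based optimization of a variational quantum circuit needs one derivative per parameter. Guerreschi and Smelyanskiy measured these derivatives one at a time, so that the gradient of a circuit with $p$ parametrized gates takes of order $p^2$ gate applications. Later work lowered this cost to $p^{3/2}$, and to nearly linear in $p$ if the circuit may also be simulated classically in exponential time. Here we show that the optimal exponent is $4/3$ for methods that access the gates only by applying them. For any $N$-qubit circuit, we estimate all gradient components to fixed precision with $\tilde O(p^{4/3}N^{1/3})$ gate applications and comparable classical work. We also prove that $\Omega(p^{4/3})$ applications are necessary, even with $N=O(\log p)$, a known input state, controlled and inverse gates, and unlimited quantum memory. No such method can therefore reach the linear cost of classical backpropagation.

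## I. Introduction

Hybrid quantum-classical algorithms prepare a trial state on quantum hardware and let a classical optimizer adjust the gates. Two standard examples are the variational quantum eigensolver [1] and the Quantum Approximate Optimization Algorithm (QAOA) [2]. Guerreschi and Smelyanskiy [3] proposed to drive such algorithms with quasi-Newton methods. They gave a circuit that measures a component of the analytical gradient, and counted the repetitions needed for a given precision. Each repetition runs all $p$ gates and serves a single component, so the full gradient costs of order $p^2$ gate applications. The same holds for parameter-shift rules [4]. Classical backpropagation, in contrast, has a cost linear in $p$.

Two later approaches reach $p^{3/2}$ for general circuits. The first is the coherent gradient algorithm of Gilyén, Arunachalam and Wiebe [5,6]. The second measures many observables weakly on shared copies of the state [7,8]. Abbas *et al.* [9] obtained a quantum cost nearly linear in $p$, but their method propagates a classical description of a quantum state through the circuit, which takes time exponential in $N$. They left open whether nearly linear cost can be reached efficiently.

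It has since been shown that polylogarithmically many copies of a state determine $p$ expectation values, in any dimension [10,11]. Li [12] achieved this in polynomial time and applied it to gradients. These results concern the number of copies, and each copy may undergo a long computation. The known lower bounds do not settle the total cost either. Those in [5,6] treat the objective function or the whole state preparation as a single oracle, and the copy bound in [9] concerns unknown inputs measured one copy at a time.

Here we determine how the total cost scales with $p$. We give an algorithm with exponent $4/3$ and a matching lower bound.

The closest earlier work to our algorithm is Li's [12]. There, probe qubits read many observables at once, a conserved energy protects one expectation value, and online learning chooses what to protect. We use the same principle, which goes back to protective measurement [13]. The protecting field in [12] grows linearly with the number $L$ of observables. Our algorithmic contributions are a readout that needs only about $\sqrt{LN}$ passes over $L$ gates, and a way to learn the fields for all parts of the circuit together.

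## II. Hybrid algorithms and the cost of their gradient

We adopt the setting of [3]. Gates $U_t=e^{-i\gamma_tG_t}$ act on an $N$-qubit state $|\phi_0\rangle$. With $W_t=U_t\cdots U_1$, the objective function is

$$F(\gamma)=\langle\phi_0|W_p^\dagger CW_p|\phi_0\rangle .$$

The generators and the observable are decomposed as

$$G_t=\sum_{\mu=1}^{k_G}g_{t\mu}\,\sigma_{t\mu},\qquad C=\sum_{\nu=1}^{k_C}c_\nu\,\tau_\nu .$$

The $\sigma_{t\mu}$ and $\tau_\nu$ are *involutions*, meaning Hermitian unitaries such as Pauli products. The coefficients are known and nonnegative. We rescale so that each set of coefficients sums to one, which fixes the unit of precision.

A *call* is one application of $U_t^{\pm1}$, or of the controlled operator $\sum_\mu|\mu\rangle\langle\mu|\otimes\sigma_{t\mu}$. A *repetition* is one preparation of $|\phi_0\rangle$ together with one use of the analogous operator for $C$. The notation $\tilde O$ hides factors polylogarithmic in $p$, $N$, $k_G$, $k_C$, $1/\epsilon$ and $1/\delta$.

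**Theorem 1.** *For every circuit and all $\epsilon,\delta\in(0,1)$, all $p$ components of $\nabla F$ can be estimated to additive error $\epsilon$, with probability at least $1-\delta$, using*

$$\tilde O\big(p^{4/3}N^{1/3}\epsilon^{-8/3}\big)\ \text{calls}\qquad\text{and}\qquad\tilde O\big(p^{1/3}N^{1/3}\epsilon^{-8/3}\big)\ \text{repetitions}.$$

*All other quantum gates and classical operations number $\tilde O(k_G)$ per call and $\tilde O(k_C)$ per repetition.*

For the converse, take $k_G=k_C=1$. A *black-box algorithm* knows $\gamma$, $|\phi_0\rangle$ and $C$, but learns about the generators only through calls. Here a call may be $G_t$ or $e^{-i\theta G_t}$ for any angle $\theta$, with or without a control. The index $t$ is classical and may depend on earlier measurements. Memory and all other operations are free. The algorithm of Theorem 1 is of this kind, as are those obtained from [3–8].

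**Theorem 2.** *Let $p$ be sufficiently large, $N\ge13\log_2p$ and $p^{-1/2}\le\epsilon\le1/8$. Suppose a black-box algorithm estimates all components of $\nabla F$ to error $\epsilon$, with probability at least $2/3$, for every circuit. Then it makes $\Omega(p^{4/3}\epsilon^{-2/3})$ calls in the worst case.*

| Method | Calls, up to logarithms | Other processing |
|---|---|---|
| One component at a time [3,4] | $p^2\epsilon^{-2}$ | efficient |
| Weak measurements [7,8] | $p^{3/2}\epsilon^{-2}$ | efficient |
| Coherent gradient estimation [5,6] | $p^{3/2}\epsilon^{-1}$ | efficient |
| Classical hypothesis state [9] | $pN\epsilon^{-4}$ | exponential in $N$, not black-box |
| Polylogarithmically many copies [12] | polynomial | polynomial |
| **Theorem 1** | $p^{4/3}N^{1/3}\epsilon^{-8/3}$ | efficient |
| **Theorem 2 (lower bound)** | $p^{4/3}\epsilon^{-2/3}$ | unlimited |

## III. Exploiting the order of the gates

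As in [3,9], we first write the gradient as a list of expectation values. Differentiation gives

$$\partial_tF=2\,\mathrm{Im}\,\langle\phi_0|W_p^\dagger CW_p\;W_t^\dagger G_tW_t|\phi_0\rangle .$$

Let $\omega,\omega'$ be uniform $b$-bit strings. Choose functions $\mu_t(\omega)$ and $\nu(\omega')$ whose values have probabilities within $2^{-b}$ of $g_{t\mu}$ and $c_\nu$. With one more ancilla qubit, define

$$|\psi\rangle=2^{-b}\sum_{\omega,\omega'}|\omega,\omega'\rangle\,\frac{|0\rangle\,W_p^\dagger\tau_{\nu(\omega')}W_p|\phi_0\rangle+|1\rangle|\phi_0\rangle}{\sqrt2},$$

$$O_t=\sum_\omega|\omega\rangle\langle\omega|\otimes I\otimes Y\otimes W_t^\dagger\sigma_{t\mu_t(\omega)}W_t .$$

Each $O_t$ is an involution, and $o_t=\langle\psi|O_t|\psi\rangle$ differs from $\partial_tF/2$ by at most $(k_G+k_C)2^{-b}$. We choose $b$ to make this at most $\epsilon/4$. The register then has $n=N+2b+1$ qubits, and it suffices to estimate every $o_t$ to error $\epsilon/4$.

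Say that a register is *at position $t$* if it physically holds $W_t$ applied to its logical state. Moving it to a neighboring position takes one call, and so does applying a controlled $O_t$ at position $t$. We refer to either operation as a *step*. A fresh copy of $\psi$ costs $O(p)$ steps and one repetition. We call any state and list of involutions with this kind of access a *chain*.

On $k$ registers at position $t$, let $\bar O_t$ be the average of the $k$ copies of $O_t$. A computable phase $e^{if(\bar O_t)}$ costs $O(k)$ steps: write the $k$ eigenvalues into ancillas, apply the phase, and uncompute. All arithmetic and rotations below need only logarithmically many bits to make their total error negligible, and we treat them as exact.

The exponent $4/3$ has a simple origin. Cut the chain into $p/L$ blocks of length $L$. Bringing a fresh copy to a block costs about $p$ steps, whereas a pass within the block costs only $L$. We will read a block with a few copies and about $\sqrt{Ln}$ passes. The total cost is then about

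$$\frac pL\left(p+L\sqrt{Ln}\right),$$

which is of order $p^{4/3}n^{1/3}$ when $L=p^{2/3}n^{-1/3}$.

## IV. Gradient evaluation and its gate cost

### A. Reading a block from one copy

Number the observables of one block $O_1,\dots,O_L$. Put $d=2^n$ and $B(w)=\sum_tw_tO_t$. Given $0<\eta\le1/4$ and a known real vector $w$ with $\|w\|_1\le1$, set

$$T=\Big\lceil\eta^{-1}\sqrt{2L\ln 2d}\,\Big\rceil,\qquad\alpha=\frac{\eta}{2T}.$$

Prepare one probe qubit per observable in $|+\rangle$, and take one copy of $\psi$ on $T$ round trips through the block. On the way forward apply $e^{-i\alpha Z_t\otimes O_t}$ at each position, where $Z_t$ acts on probe $t$. On the way back apply $e^{-i\eta w_tO_t}$. Finally measure $Y$ on each probe, and let $v_t$ be the outcome divided by $\eta$.

**Lemma 3.** *For every $w^*$ with $\|w^*\|_1\le1$,*

$$\big|w^*\cdot(o-\mathbb Ev)\big|\le4\eta+2\|B(w-w^*)\|.$$

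The proof is in Appendix A. The measurement may change the state completely. However, the expectation value of the round-trip unitary is exactly conserved, and this unitary is close to $I-i\eta B(w)$. The reading is therefore nearly unbiased in the direction $w$.

### B. Choosing what to protect

We will protect the direction in which past readings have erred most. This direction depends on the unknown $o_t$. Lemma 3 only requires its field to be approximated in operator norm, and for that purpose $O(n)$ sampled indices are enough.

Suppose there are $m$ blocks, each of length $L$, a power of two. Let $h$ and $y_1,\dots,y_p$ be known numbers of size $O(\log p)$. Within each block define

$$a_{t,\pm}=e^{\pm(ho_t-y_t)},\qquad w^*_t=\frac{a_{t,+}-a_{t,-}}{\sum_s(a_{s,+}+a_{s,-})}.\tag{1}$$

**Lemma 4.** *For constant $\eta$, one can produce for every block a random vector $w$ with $\|w\|_1\le1$ and $\mathbb E\|B(w-w^*)\|\le\eta$. All blocks together take $\tilde O(\sqrt{nm})$ copies and $\tilde O(p\sqrt{nm})$ steps.*

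The proof is in Appendix B.

### C. The complete procedure

**Proposition 5.** *All means of a chain can be estimated to error $1/8$, with probability at least $1-\delta$, using $\tilde O((pn)^{1/3})$ copies and $\tilde O(p(pn)^{1/3})$ steps.*

*Proof.* If $n>\sqrt p$, Lemma 8 in Appendix B already gives the claim, since it uses $\tilde O(\sqrt p)$ copies with one pass each. Otherwise let $L$ be the least power of two that is at least $p^{2/3}n^{-1/3}$, and pad the last block with identities. Then $m$, $\sqrt{Ln}$ and $\sqrt{nm}$ are all $O((pn)^{1/3})$.

We use multiplicative weights [14]. Set $\eta=1/300$, $\kappa=\eta^3$ and $R=\lceil\eta^{-4}\ln2L\rceil$. After $i$ rounds with readings $v^1,\dots,v^i$, the next round has two parts.

1. Apply Lemma 4 with $h=\kappa i$ and $y=\kappa(v^1+\dots+v^i)$.
2. Read each block as in Section IV A, using a fresh copy and the vector $w$ just obtained.

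For one block, let $u^i=\sum_{j\le i}(o-v^j)$ and

$$\Phi(u)=\kappa^{-1}\ln\sum_t\big(e^{\kappa u_t}+e^{-\kappa u_t}\big)\ \ge\ \|u\|_\infty .$$

The gradient of $\Phi$ at $u^i$ is exactly the vector $w^*$ of Eq. (1). The second derivative of $\Phi$ in a direction $z$ is $\kappa$ times a variance, and is at most $\kappa\|z\|_\infty^2$. Since $\|o-v\|_\infty\le2/\eta$, Lemmas 3 and 4 give, conditional on the past,

$$\mathbb E\,\Phi(u^{i+1})-\Phi(u^i)\le6\eta+\frac\kappa2\cdot\frac4{\eta^2}=8\eta .$$

As $\Phi(0)=\kappa^{-1}\ln 2L\le\eta R$, we obtain

$$\mathbb E\,\Big\|o-\frac1R\sum_{i=1}^Rv^i\Big\|_\infty\le9\eta .$$

By Markov's inequality, the averaged readings have error at most $1/8$ throughout the block with probability at least $3/4$. Coordinatewise medians of $O(\log(p/\delta))$ independent runs are then accurate in all blocks with probability at least $1-\delta$.

One round uses $\tilde O(m+\sqrt{nm})$ copies and $\tilde O\big(p(m+\sqrt{Ln}+\sqrt{nm})\big)$ steps, as claimed. ∎

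### D. Increasing the precision

*Proof of Theorem 1.* We halve the error repeatedly, in the manner of the geometric refinement of [10]. Suppose estimates $\hat o_t$ with error at most $a$ are known, starting from $\hat o=0$ and $a=1$. On $k=\lceil4/a^2\rceil$ copies, let $X_t=(\bar O_t-\hat o_t)/(2a)$. Its mean $x_t$ lies in $[-1/2,1/2]$, and its variance is at most $1/16$.

Add five qubits holding the uniform superposition of the midpoints $\zeta$ of 32 equal cells of $[-1,1]$. Define the involution $O'_t=\mathrm{sign}(X_t-\zeta)$, with $\mathrm{sign}(0)=1$. Averaging over $\zeta$ gives $X_t$ clipped to $[-1,1]$, up to an error of $1/32$. Clipping changes the mean by at most

$$\mathbb E\,\big(|X_t-x_t|-\tfrac12\big)_+\le\tfrac12\mathrm{Var}\,X_t\le\tfrac1{32}.$$

The $O'_t$ form a chain on $kn+5$ qubits, and each of its steps costs $O(k)$ original steps. Proposition 5 determines every $x_t$ to error $1/8+1/16<1/4$, and hence every $o_t$ to error $a/2$. This takes

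$$\tilde O\big(k\,(pkn)^{1/3}\big)=\tilde O\big((pn)^{1/3}a^{-8/3}\big)$$

copies and $\tilde O(p)$ times as many steps. We run $O(\log(2/\epsilon))$ stages and divide the failure probability among them. The last stage dominates the cost.

The auxiliary work is polylogarithmic per step, apart from evaluating $\mu_t(\omega)$ and $\nu(\omega')$. These evaluations take $\tilde O(k_G)$ and $\tilde O(k_C)$ operations. ∎

## V. Why the exponent cannot be lowered

We build a circuit in which a token travels along a long road and then visits $m$ side arms of length $L$. Each arm hides $L$ gradient components. An algorithm may abandon a token in an arm, but replacing it costs a trip along the road. If the algorithm recovers all tokens from an arm, it must have measured that arm gently, and this requires about $\sqrt L/\epsilon$ trips along the arm.

### A. The circuits

Set

$$P=\lfloor p/2\rfloor,\qquad m=\lceil p^{1/3}\epsilon^{-2/3}\rceil,\qquad L=\lfloor p/(10m)\rfloor,$$

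so that $\sqrt L/\epsilon=\Theta(m)$. We first work in a large space, consisting of a flag qubit tensored with $\mathbb C|0\rangle\oplus\mathcal H$. The space $\mathcal H$ is the direct sum of a road, with basis $|1\rangle,\dots,|P\rangle$, and of arms $\mathcal H_1,\dots,\mathcal H_m$. Arm $j$ has basis $|j,i\rangle|z\rangle$, where $0\le i\le L$ and $z\in\{\pm1\}^L\cup\{\perp\}$.

For each arm draw $x_j$ uniformly from $[-1/2,1/2]^L$. Let $\pi_{x_j}$ be the product distribution on $\{\pm1\}^L$ with mean $x_j$. Let $\hat\pi_j$ be the empirical distribution of $p^3$ independent samples from it, and put

$$|\psi_j\rangle=\sum_z\sqrt{\hat\pi_j(z)}\,|z\rangle .$$

There are four kinds of generator. Each is an involution and acts as the identity outside the states listed.

- *Road gate $i$* exchanges $|i-1\rangle$ and $|i\rangle$.
- *Entrance $j$* exchanges $|P\rangle$ and $|j,0\rangle|\psi_j\rangle$.
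- *Hop $(j,i)$* exchanges $|j,i-1\rangle|z\rangle$ and $|j,i\rangle|z\rangle$ for every $z$.
- *Readout $(j,t)$* applies $z_tY$ to the flag on the states $|j,L\rangle|z\rangle$ with $z\ne\,\perp$.

The circuit starts with both the flag and the token in $|0\rangle$, and applies the road gates in order. Then, for each arm, it applies the entrance, the hops, the $L$ readouts, the hops in reverse order, and the entrance again. This makes $P+m(3L+2)\le p$ gates, which we pad with identities.

The readouts have angle $0$, the other gates have angle $\pi/2$, and $C$ is $X$ on the flag. Changing the angle of readout $(j,t)$ alone to $\theta$ gives $F=\sin(2\theta)\,\mathbb E_{\hat\pi_j}z_t$. The corresponding gradient component is therefore $2\,\mathbb E_{\hat\pi_j}z_t$.

Let $\mathcal S\subset\mathcal H$ be spanned by the road and by the arm states whose label $z$ was sampled for that arm. Its dimension is $K\le p^4$, and the generators preserve the flag tensored with $\mathbb C|0\rangle\oplus\mathcal S$. Put $D=2^{N-1}-1$. Take an isometry $J:\mathcal S\to\mathbb C^D$, extended by the identity on the flag and on $|0\rangle$. Then

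$$G^J=I+J(G-I)J^\dagger$$

is an involution on $N$ qubits. The circuit with these generators has the same objective function. It is the input given to the algorithm.

### B. Counting tokens

Any call can be implemented with two controlled uses of its generator, so we assume that all calls have that form. We keep every measurement outcome, and the list of gates called, in registers. A run then ends in a pure state.

A random $J$ prevents the algorithm from manipulating a token except through calls. The next lemma makes this precise. It is a variant of the path-recording method [15]; a bosonic oracle memory also appears in [16].

**Lemma 6.** *Let $q\le\sqrt D$. Add a bosonic memory, initially empty, whose particles have state space $\mathbb C^D\otimes\mathcal H$. There is an isometry $J_0$, independent of the generators and of $\mathcal S$, such that the* sealed run*, in which each $G^J$ is replaced by $I+J_0(G-I)J_0^\dagger$, has the following properties.*

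*(a) For an algorithm with at most $q$ calls, its output distribution is within total variation distance $18qK/\sqrt D$ of the true one, averaged over a Haar-random $J$.*

*(b) Conjugating all generators by a unitary $u$ on $\mathcal H$ changes the final state only by applying $u$ to every particle in the memory.*

*(c) A call changes the number of particles in a given subspace of $\mathcal H$ by at most one. It preserves this number if its generator commutes with the projector onto the subspace.*

The proof is in Appendix C. Let $\Psi$ be the final state of the sealed run. For an arm $j$, one of its hops, and an integer $T$, let $\Pi$ project onto the event that no particle lies in $\mathcal H_j$ and that this hop was called at most $T$ times.

**Lemma 7.** *Fix the other arms and an integer $r\ge1$. There is a vector-valued function $f$ of $r$ labels, with $\|f\|\le1$ and independent of $\hat\pi_j$, such that*

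$$\big\|\Pi\Psi-f[\hat\pi_j]\big\|\le2T/\sqrt r .$$

*Here $f[\pi]$ is the mean of $f$ over $r$ independent draws from $\frac12\delta_\perp+\frac12\pi$.*

The proof is in Appendix D.

### C. Proof of Theorem 2

We may assume that the algorithm makes at most $q\le p^2$ calls. By Lemma 6(a), the sealed run succeeds with probability at least $2/3-o(1)$. Expectations below include the random choice of circuit. Set

$$r=\lfloor L/(100\epsilon)^2\rfloor=\Theta(m^2),\qquad T=\lfloor\sqrt r/100\rfloor=\Theta(m).$$

*Some arm is rarely used.* Some road gate is called at most $q/P$ times in expectation. By Lemma 6(c), only calls to this gate change the number of particles beyond it. The expected number of particles left in all arms is thus at most $q/P$.

By Markov's inequality over the arms, some arm $j$ has at most $3q/(Pm)$ particles left and at most $3q/m$ calls to its hops, both in expectation. One of its hops is called at most $3q/(mL)$ times in expectation. For this arm and hop,

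$$\mathbb E\|\Psi-\Pi\Psi\|^2\le\beta:=\frac{3q}{Pm}+\frac{3q}{mLT}.$$

*The final state is close to a classical average.* Write $x=x_j$ and $V(x)=f[\pi_x]$. We compare $f[\hat\pi_j]$ with $V(x)$, as for small-range distributions [17]. Expand $\|f[\hat\pi_j]-V(x)\|^2$ as an average over two lists of $r$ indices into the $p^3$ samples. A term whose $2r$ indices are distinct has mean zero. The other terms have size at most 4 and total weight at most $2r^2/p^3$, which is $o(1)$ because $r=O(p^{4/3})$. Together with Lemma 7, this gives

$$\mathbb E\|\Psi-V(x)\|\le\sqrt\beta+0.02+o(1).\tag{2}$$

*The average is insensitive to some coordinate.* This step is related to fingerprinting arguments and to the limits on gentle measurement in [18]. Differentiating the distribution of the labels $z^1,\dots,z^r$ gives

$$\partial_tV=\mathbb E[f\,s_t],\qquad s_t=\sum_{i:\,z^i\ne\perp}\frac{z^i_t-x_t}{1-x_t^2}.$$

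The $s_t$ are mutually orthogonal, and $\mathbb Es_t^2=r/(2(1-x_t^2))\le r$. Bessel's inequality gives $\sum_t\|\partial_tV\|^2\le r$. Hence some $t$ satisfies $\mathbb E\|\partial_tV\|\le\sqrt{r/L}$.

Let $\Delta$ be the power of $1/2$ in $(2\epsilon,4\epsilon]$. Partition $[-1/2,1/2]$ into cells of length $2\Delta$. Obtain $x'$ from $x$ by moving $x_t$ by $\pm\Delta$ into the other half of its cell. Then $x'$ has the same distribution as $x$. Integrating $\|\partial_tV\|$ over the cell gives

$$\mathbb E\|V(x)-V(x')\|\le2\Delta\sqrt{r/L}\le0.08.\tag{3}$$

*The algorithm must detect that coordinate.* Let $\Psi'$ be the final state when arm $j$ is sampled from $x'$ and the other arms are unchanged. By Chebyshev's inequality, $\mathbb E_{\hat\pi_j}z_t$ is within $\epsilon/2$ of $x_t$ except with probability $4/p^2$.

Consider the event that half the reported component $(j,t)$ is within $\epsilon$ of $x_t$. It has probability at least $2/3-o(1)$ in $\Psi$. Since $\Delta>2\epsilon$, it has probability at most $1/3+o(1)$ in $\Psi'$. Equations (2) and (3) therefore give

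$$\tfrac13-o(1)\le\mathbb E\|\Psi-\Psi'\|\le2\sqrt\beta+0.12+o(1).$$

Thus $\beta\ge0.01$ for large $p$. Both $Pm$ and $mLT$ are $\Theta(pm)$, so $q=\Omega(pm)=\Omega(p^{4/3}\epsilon^{-2/3})$. ∎

## VI. Two representative algorithms

Consider QAOA for MAX-CUT on 3-regular graphs, the example studied in [3]. The generators are the cost operator and the transverse field, whose coefficients sum to $3N/4$ and $N$. An absolute precision $\epsilon''$ thus corresponds to $\epsilon=\Theta(\epsilon''/N^2)$. For a fixed graph and precision, the repetitions needed for the whole gradient grow as the cube root of the depth, up to logarithms, whereas in [3] they grow linearly. This gain is asymptotic, and we claim none at the small depths simulated there.

Circuits with many more parameters than qubits are more favorable. A coupled-cluster circuit with single and double excitations has $p=\Theta(N^4)$. At fixed normalized precision, its gradient takes $\tilde O(N^{17/3})$ calls. The corresponding costs are $\tilde O(N^6)$ for [5] and $\tilde O(N^8)$ for [3].

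## VII. Discussion and conclusions

At fixed precision $\epsilon\le1/8$, and for $13\log_2p\le N\le\mathrm{polylog}\,p$, the black-box cost of a gradient is $\tilde\Theta(p^{4/3})$. More generally, no bound of the form $p^c\,\mathrm{poly}(N)$ with $c<4/3$ is possible. This answers the question of [9] in the negative for black-box algorithms. A faster general method would have to use a description of the gates, as the exponential-time method of [9] does. Theorem 2 does not exclude such methods, or faster ones for special families of circuits.

The dependence on $N$ and $\epsilon$ is not settled. Theorem 1 improves on [5] when $p\gg N^2\epsilon^{-10}$, up to logarithms, and [5] remains better for wide circuits or high precision. Our constants are large and have not been optimized. The algorithm also assumes noiseless gates and keeps up to $O(p)$ probe qubits coherent, so it is meant for fault-tolerant hardware.

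## Appendix A: Proof of Lemma 3

We need a standard matrix inequality [19]. Let $\theta_1,\dots,\theta_L$ be independent uniform signs. Let $X_s$ be $d\times d$ matrices that depend only on $\theta_1,\dots,\theta_{s-1}$ and satisfy $\|X_s\|\le\alpha$. Then

$$\mathbb E\Big\|\sum_s\theta_sX_s\Big\|\le\alpha\sqrt{2L\ln2d}.\tag{A1}$$

To see this, replace each $X_s$ by its $2d\times2d$ Hermitian dilation, and let $S_s$ be the partial sums. The Golden–Thompson inequality gives

$$\mathbb E\,\mathrm{tr}\,e^{\lambda S_s}\le\mathbb E\,\mathrm{tr}\big[e^{\lambda S_{s-1}}\cosh\lambda X_s\big]\le e^{\lambda^2\alpha^2/2}\,\mathbb E\,\mathrm{tr}\,e^{\lambda S_{s-1}}.$$

By Jensen's inequality, the left side of (A1) is at most $\lambda^{-1}\ln2d+L\lambda\alpha^2/2$. Optimizing over $\lambda>0$ proves (A1).

**One pass is close to the identity.** In the eigenbasis of the probes, $Z_t$ becomes a uniform sign $\theta_t$. Let

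$$Q_t=e^{-i\alpha\theta_tO_t}\cdots e^{-i\alpha\theta_1O_1},\qquad Q_0=I.$$

Since $O_s^2=I$,

$$Q_t-I=\sum_{s\le t}(\cos\alpha-1)Q_{s-1}-i\sum_{s\le t}\theta_s\sin\alpha\;O_sQ_{s-1}.$$

Applying (A1) to the second sum gives, for each $t$,

$$\mathbb E\|Q_t-I\|\le\tfrac12L\alpha^2+\alpha\sqrt{2L\ln2d}\le\eta^2.\tag{A2}$$

**The field is protected.** The return pass is a product of the unitaries $e^{-i\eta w_tO_t}$. Its second derivative with respect to $\eta$ has norm at most $\|w\|_1^2\le1$. The round-trip unitary $E_\theta$ therefore satisfies

$$\|E_\theta-I+i\eta B(w)\|\le\eta^2/2+\|Q_L-I\|.$$

Put $\psi^{(j)}=E_\theta^j\psi$. The number $\langle\psi^{(j)}|E_\theta|\psi^{(j)}\rangle$ does not depend on $j$. Hence

$$\eta\,\big|\langle\psi^{(j)}|B(w)|\psi^{(j)}\rangle-\langle\psi|B(w)|\psi\rangle\big|\le\eta^2+2\|Q_L-I\|.$$

Let $\rho=\mathbb E_\theta\,T^{-1}\sum_{j=0}^{T-1}|\psi^{(j)}\rangle\langle\psi^{(j)}|$. By (A2),

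$$\big|\mathrm{tr}\,\rho B(w)-\langle\psi|B(w)|\psi\rangle\big|\le3\eta.\tag{A3}$$

**The probes read $\rho$.** Fix all signs except $\theta_t$, and regard $\varphi(\theta_t)=E_\theta^T\psi$ as a function on $[-1,1]$. The mean of $Y$ on probe $t$ is the average of $\mathrm{Im}\langle\varphi(1)|\varphi(-1)\rangle$ over the other signs.

We have $\|\varphi''\|\le(\alpha T)^2=\eta^2/4$. Taylor expansion about either endpoint $\theta_t=\pm1$ shows that $\mathrm{Im}\langle\varphi(1)|\varphi(-1)\rangle$ is within $\eta^2/2$ of

$$-2\,\mathrm{Im}\langle\varphi(\theta_t)|\varphi'(\theta_t)\rangle=\frac\eta T\sum_{j=0}^{T-1}\langle\psi^{(j)}|Q_t^\dagger O_tQ_t|\psi^{(j)}\rangle .$$

Average over all signs, divide by $\eta$, and use (A2). This gives

$$|\mathbb Ev_t-\mathrm{tr}\,\rho O_t|\le\eta/2+2\eta^2\le\eta.\tag{A4}$$

Replacing $w$ by $w^*$ in (A3) adds at most $2\|B(w-w^*)\|$. Combining the result with (A4) proves the lemma. ∎

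## Appendix B: Proof of Lemma 4

We use the following form of Sinha's weak-measurement method [7], and include a proof for completeness.

**Lemma 8.** *The means of $s$ involutions $A_1,\dots,A_s$ in a state $\varphi$ can all be estimated to error $\xi$, with probability at least $1-\delta$, from $O(\sqrt s\,\xi^{-3}\log(2s/\delta))$ copies. Each copy undergoes one probe-controlled rotation generated by each $A_j$, in order.*

*Proof.* Prepare $s$ probes in $|+\rangle$. On each of $K$ copies apply $e^{-iZ_j\otimes A_j/(2K)}$ for $j=1,\dots,s$, and then measure $Y$ on the probes.

Given the signs $\theta$ of the probes before $j$, each copy reaches $A_j$ in the same state $\varphi_\theta$. Later rotations cancel in the mean of $Y_j$, so

$$\mathbb EY_j=\mathbb E_\theta\,\mathrm{Im}\big(\langle\varphi_\theta|e^{iA_j/K}|\varphi_\theta\rangle^K\big).$$

Put $a_\theta=\langle\varphi_\theta|A_j|\varphi_\theta\rangle$. The inner expectation value is within $1/K^2$ of $e^{ia_\theta/K}$, so its $K$th power is within $1/K$ of $e^{ia_\theta}$. Moreover,

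$$\mathbb E\|\varphi_\theta-\varphi\|^2=2-2\cos^{j-1}\!\big(1/(2K)\big)\le s/(4K^2).$$

Thus $\mathbb EY_j$ is within $(1+\sqrt s)/K$ of $\sin\langle\varphi|A_j|\varphi\rangle$.

Take $K=\lceil4(1+\sqrt s)/\xi\rceil$. Averaging $O(\xi^{-2}\log(2s/\delta))$ runs makes all sampling errors at most $\xi/4$, with probability at least $1-\delta$. Clip the averages to $[-\sin1,\sin1]$ and apply $\arcsin$, which is 2-Lipschitz there. ∎

**The weight of an interval.** List the $2L$ signed indices $e=(t,\pm)$ of a block in order of position. For an interval $\mathcal I$ of this list, let $a(\mathcal I)=\sum_{e\in\mathcal I}a_e$.

Fix $\xi\le1/20$. On $\varphi=\psi^{\otimes k}$ consider the operators $H_{t,\pm}=e^{\pm(h\bar O_t-y_t)}$. Hoeffding's lemma and Jensen's inequality give

$$\|(H_e-a_e)\varphi\|^2\le a_e^2\big(e^{2h^2/k}-1\big)\le\xi^2a_e^2$$

for a suitable $k=O(1+h^2/\xi^2)$. For a scale $\lambda>0$, let $V=\prod_{e\in\mathcal I}e^{iH_e/\lambda}$. Telescoping the product gives

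$$\big\|V\varphi-e^{ia(\mathcal I)/\lambda}\varphi\big\|\le\xi\,a(\mathcal I)/\lambda .$$

The involution

$$A_{\mathcal I,\lambda}=-i|1\rangle\langle0|\otimes V+i|0\rangle\langle1|\otimes V^\dagger$$

has mean $\mathrm{Im}\langle\varphi|V|\varphi\rangle$ in the state $|+\rangle\varphi$. It is the conjugate of $-Y\otimes I$ by a controlled $V$. A rotation generated by it therefore takes $O(k|\mathcal I|)$ steps, all within $\mathcal I$.

Now take $s$ disjoint intervals, from any blocks. Apply Lemma 8 to their involutions at each power of two $\lambda$ in a range that covers all possible weights. There are $O(\log p)$ such scales, because $h$ and the $y_t$ are $O(\log p)$. Since the intervals are disjoint, each copy of $\varphi$ costs $O(kp)$ steps in total.

When $\lambda\ge a(\mathcal I)$, the resulting estimate $\hat s$ is within $2\xi$ of $\sin(a(\mathcal I)/\lambda)$. For each interval choose the largest $\lambda$ with $\hat s\ge1/4$. The scale with $a(\mathcal I)/\lambda\in(1/2,1]$ passes this test. The chosen scale therefore satisfies $0.15\le a(\mathcal I)/\lambda\le1$ and $\hat s\le0.95$, which gives

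$$\lambda\arcsin\hat s=(1+O(\xi))\,a(\mathcal I).$$

For inverse-logarithmic $\xi$, we thus obtain all $s$ weights to relative error $O(\xi)$, with failure probability at most $\xi$. This uses $\tilde O(\sqrt s)$ copies of $\psi$ and $\tilde O(p\sqrt s)$ steps.

**Sampling.** In every block, place $r=\lceil32\eta^{-2}\ln2d\rceil=O(n)$ walkers at the root of the binary tree of dyadic intervals. At each level, estimate the weights of both children of every occupied node, for all blocks together. These are at most $2rm$ disjoint intervals. Each walker then draws an independent uniform number in $[0,1]$, and moves left if it is below the estimated share of the left child. After $\log_22L$ levels, each walker holds a signed index. The total cost is as stated in Lemma 4.

Couple each walker to an ideal one that uses the same uniform numbers and the exact weights. The ideal walkers of a block are independent samples with probabilities proportional to $a_e$. A walker can separate from its partner only if an estimate fails, or if one of its uniform numbers is within $O(\xi)$ of the exact share on the ideal path. This has probability $O(\xi\log2L)$, which is at most $\eta/4$ for a suitable $\xi=\Theta(1/\log 2L)$.

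Let $w$ be the average of the signed unit vectors selected by the walkers, and let $w^{\rm id}$ be its ideal counterpart. Then $\|w\|_1\le1$ and

$$\mathbb E\|B(w-w^{\rm id})\|\le\mathbb E\|w-w^{\rm id}\|_1\le\eta/2 .$$

The operator $B(w^{\rm id})$ is an average of $r$ independent involutions with mean $B(w^*)$. Symmetrization and (A1) give

$$\mathbb E\|B(w^{\rm id}-w^*)\|\le2\sqrt{2\ln(2d)/r}\le\eta/2 .$$

Adding the two bounds proves the lemma. ∎

## Appendix C: Proof of Lemma 6

Let $b^\dagger_{\ell h}$ create a particle in the state $|\ell\rangle|h\rangle$, where $\ell\le D$ and $h$ runs over an orthonormal basis of $\mathcal H$. On $\mathcal H$ tensored with the memory states of at most $q$ particles, define

$$M=D^{-1/2}\sum_{\ell,h}|\ell\rangle\langle h|\otimes b^\dagger_{\ell h}.$$

This map does not depend on the basis of $\mathcal H$. The commutation relations give

$$M^\dagger M=I+\frac1D\sum_{\ell,h,h'}|h'\rangle\langle h|\otimes b^\dagger_{\ell h}b_{\ell h'}.$$

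On $k$ particles, the sum equals a sum of $k$ swaps, each between the register and the $\mathcal H$ part of one particle. Hence $\|M^\dagger M-I\|\le q/D$.

Define the isometry $J_0=M(M^\dagger M)^{-1/2}$, which satisfies $\|J_0-M\|\le q/D$. Extend it by the identity on the flag and on $|0\rangle$. Then $I+J_0(G-I)J_0^\dagger$ is unitary for every unitary $G$.

**Parts (b) and (c).** Let $\Gamma(u)$ apply $u$ to every particle. Basis independence means that $\Gamma(u)M=M\,(u\otimes\Gamma(u))$, and the same relation follows for $J_0$. Conjugating $G$ by $u$ therefore conjugates the sealed gate by $\Gamma(u)$. The operator $\Gamma(u)$ fixes the empty memory and commutes with the algorithm's own operations. This proves (b).

Let $\Pi_0$ be a projector on $\mathcal H$, and let $\hat n$ count the particles in its range. Differentiating the relation for $u=e^{i\theta\Pi_0}$ gives $\hat nJ_0=J_0(\Pi_0+\hat n)$. A generator changes $\Pi_0+\hat n$ by at most one, and preserves it if it commutes with $\Pi_0$. This proves (c).

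**Part (a).** The sealed run creates particles only in $\mathbb C^D\otimes\mathcal S$, so we may restrict $h$ to a basis of $\mathcal S$. Let $X$ be the $D\times K$ matrix with entries $g_{\ell h}/\sqrt D$, where the $g_{\ell h}$ are independent standard complex Gaussians. Then $J=X(X^\dagger X)^{-1/2}$ is a Haar-random isometry.

Purify the choice of $J$ in the space $L^2$ of the Gaussian measure, starting from the constant function. Identify the memory with the holomorphic polynomials in this space. Then $b^\dagger_{\ell h}$ is multiplication by $g_{\ell h}$, and $b_{\ell h}$ is the derivative $\partial_{\ell h}$. On these polynomials, multiplication by $X$ equals $M$.

For holomorphic polynomials $f,f'$, the commutation relations give

$$\big\langle(\bar g_a-\partial_a)f,\ (\bar g_{a'}-\partial_{a'})f'\big\rangle=\delta_{aa'}\langle f,f'\rangle .$$

Therefore, for every holomorphic vector $v$ in the domain of $M^\dagger$,

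$$\|(X^\dagger-M^\dagger)v\|=\sqrt{K/D}\,\|v\|.\tag{C1}$$

On holomorphic vectors of degree at most $q$, we have

$$X^\dagger X-I=(X^\dagger-M^\dagger)M+(M^\dagger M-I),$$

which has norm at most $\sqrt{2K/D}+q/D$. Apply this to $|h\rangle\otimes f$ and sum the squared norms over $h$. With $e(g)=\|X^\dagger X-I\|_F$, the Frobenius norm, we obtain

$$\|ef\|\le\sqrt K\big(\sqrt{2K/D}+q/D\big)\|f\|\le\frac{3K}{\sqrt D}\|f\|.\tag{C2}$$

Every singular value $s$ of $X$ satisfies $|1-s|\le|1-s^2|$, so $\|J-X\|\le e(g)$ pointwise. Combining this with (C1) and (C2) gives, for holomorphic vectors of degree at most $q$,

$$\|(J-J_0)v\|\le\frac{4K}{\sqrt D}\|v\|,\qquad\|(J^\dagger-J_0^\dagger)v\|\le\frac{5K}{\sqrt D}\|v\|.$$

The true and sealed gates differ by

$$J(G-I)(J^\dagger-J_0^\dagger)+(J-J_0)(G-I)J_0^\dagger ,$$

which has norm at most $18K/\sqrt D$ on these vectors. Every state of the sealed run is holomorphic of degree at most $q$. Replacing the true calls by sealed ones in turn, starting from the first, proves (a). ∎

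## Appendix D: Proof of Lemma 7

By Lemma 6(b), the vector $\Pi\Psi$ is unchanged when all generators are conjugated by a unitary that acts only within $\mathcal H_j$. We use this fact twice.

First, multiply each label $z\ne\,\perp$ by a phase $e^{i\vartheta_z}$ on all sites of the arm. This commutes with the hops and the readouts. Thus $\Pi\Psi$ is unchanged if $\psi_j$ is replaced by

$$|\psi_\vartheta\rangle=\sum_ze^{i\vartheta_z}\sqrt{\hat\pi_j(z)}\,|z\rangle .$$

Second, put $|\chi\rangle=(|{\perp}\rangle-|\psi_\vartheta\rangle)/\sqrt2$ and $R_\chi=I-2|\chi\rangle\langle\chi|$. This reflection exchanges $|{\perp}\rangle$ and $|\psi_\vartheta\rangle$. If the chosen hop is $(j,i)$, conjugate by $R_\chi$ on sites $0,\dots,i-1$ of the arm. The entrance now exchanges $|P\rangle$ with the fixed state $|j,0\rangle|{\perp}\rangle$. The chosen hop now applies $R_\chi$ to the label as it moves the token. All other generators are unchanged.

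The run now depends on $\psi_\vartheta$ only through $R_\chi$. Omitting every use of $R_\chi$ after the $T$th does not change $\Pi\Psi$.

We next simulate the reflection from copies, following [20]. Add a reservoir in the state $\chi^{\otimes r}$. Replace $R_\chi$ by $I-2\,\mathrm{Sym}$, where $\mathrm{Sym}$ projects the label and the reservoir onto their symmetric subspace. This is exact on $\chi\otimes\chi^{\otimes r}$. For $v\perp\chi$,

$$\|\mathrm{Sym}(v\otimes\chi^{\otimes r})\|=\|v\|/\sqrt{r+1}.$$

One replacement therefore has error at most $2/\sqrt r$ when the reservoir is intact.

Replace the $T$th use, then the $(T-1)$th, and so on. Branches in which a given use occurs at different times remain orthogonal, because the list of calls is kept. Each replacement thus changes the final state by at most $2/\sqrt r$. The resulting unitary $\mathcal U$ does not depend on $\psi_\vartheta$.

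For a density matrix $\rho$ of the reservoir, define the vector

$$\Lambda(\rho)=\Pi\;\mathrm{tr}_{\rm res}\big[\mathcal U\,(I\otimes\rho)\big]\,|\mathrm{start}\rangle,$$

where $|\mathrm{start}\rangle$ is the initial state of the sealed run. The map $\Lambda$ is linear. It satisfies $\|\Lambda(\rho)\|\le1$ for pure $\rho$, and hence for all $\rho$. Projecting the reservoir onto $\chi^{\otimes r}$ in the preceding error estimate gives

$$\big\|\Pi\Psi-\Lambda(|\chi\rangle\langle\chi|^{\otimes r})\big\|\le2T/\sqrt r\qquad\text{for every }\vartheta.$$

Finally, average over independent uniform phases. This removes all coherence between different multisets of labels, so that

$$\mathbb E_\vartheta\,|\chi\rangle\langle\chi|^{\otimes r}=\mathbb E_{\mathbf z}\,|\mathrm{sym}\,\mathbf z\rangle\langle\mathrm{sym}\,\mathbf z| .$$

Here $\mathbf z$ consists of $r$ independent draws from $\frac12\delta_\perp+\frac12\hat\pi_j$, and $|\mathrm{sym}\,\mathbf z\rangle$ is the normalized symmetrization of $|\mathbf z\rangle$. The function $f(\mathbf z)=\Lambda(|\mathrm{sym}\,\mathbf z\rangle\langle\mathrm{sym}\,\mathbf z|)$ has the required properties. ∎
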